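\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Rpt}{\mathbb{R}_+^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}

\begin{document}

\title{Commuting CP$_0$-semigroups with bounded generators\\ and no E$_0$-dilation}
\author{Claude}
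\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every von Neumann algebra that is not of type I there are two commuting CP$_0$-semigroups, both continuous in norm, that have no common E$_0$-dilation, minimal or not. The proof has two steps: {\bf 1:} we exhibit a recursion, driven by coin tosses, that has no measurable solution; {\bf 2:} we construct two commuting bounded generators such that the inner products in any dilation solve this recursion.
\end{abstract}

\section{Introduction}

Throughout, $\cM$ is a von Neumann algebra on a separable Hilbert space. By a \emph{CP$_0$-semigroup} we mean a semigroup of normal, unital, completely positive maps with weakly continuous orbits, and by an \emph{E$_0$-semigroup} one that consists of $*$-endomorphisms. Two commuting one-parameter CP$_0$-semigroups on $\cM$ amount to a single CP$_0$-semigroup $P$ over $\Rpt$. An \emph{E$_0$-dilation} of $P$ is an E$_0$-semigroup $\alpha$ over $\Rpt$ on a von Neumann algebra $\cR$, together with a projection $p\in\cR$, such that $\cM=p\cR p$ and
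\[
P_t(pbp)=p\alpha_t(b)p\,,\qquad b\in\cR,\ t\in\Rpt .
\]

With one parameter a dilation always exists \cite{Bhat96,BS00,MS02,Arv03}. It also exists for two commuting maps, by theorems of Bhat \cite{Bhat98} for $B(H)$ and of Solel \cite{Sol06} in general. This is the counterpart of And\^o's theorem on commuting contractions. For three commuting maps a dilation may fail to exist \cite{ShSo09,ShSk11,ShSk}.

And\^o's theorem has a continuous version, due to S{\l}oci\'nski \cite{Slo74}, and Shalit \cite{Sha08} asked whether the same happens here: does every CP$_0$-semigroup over $\Rpt$ have an E$_0$-dilation? He proved that it does when the two semigroups commute strongly (with the definition as amended in \cite{Sha11}). The general question is the starting point of his thesis \cite{Sha10}, and further examples are dilated by Shalit and Skeide \cite{ShSk}. We know of no published answer. We show that the answer is negative on every algebra with a summand of type II or III, and that it is negative already for the most regular semigroups.

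\medskip
\noindent{\bf Theorem.} \emph{Let $\cM$ be a von Neumann algebra that is not of type I. There are two commuting CP$_0$-semigroups on $\cM$, both with bounded generators, such that the two-parameter semigroup $P$ which they generate has no E$_0$-dilation.}
\medskip

We exclude more than E$_0$-dilations: the dilating algebra may be any $C^*$-algebra, and the endomorphisms need not be normal, unital or continuous in $t$. On the other hand, the restriction of $P$ to each lattice $\epsilon\mathbb{N}^2$ has a dilation by Solel's theorem. So the obstruction cannot be seen at any fixed scale, although the generators are bounded.

Here is the plan of the proof. Section \ref{sec:pre} fixes notation and finds a sequence of coin tosses $x_0,x_1,\dots$ inside $\cM$.

In Section \ref{sec:rec} we construct a \emph{gate}. It is a chain of subspaces in a Hilbert space, with prescribed angles between neighbours, and its output is a product of inner products between the two ends. The prescribed angles do not determine the output. Nevertheless the output is always close to the unit circle, and it detects whether the input is near $-1$. Feeding the gates into one another, with the sign $x_n$ inserted at stage $n$, gives a recursion that cannot be solved measurably.

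In Section \ref{sec:con} we draw the $n$th gate as a planar circuit of particles which contains many small copies of the next circuit. Each local rule of each circuit is encoded in finite matrices of small norm, and their direct sum gives the two generators. No single matrix sees more than one step of the infinite cascade of circuits. This is what keeps the generators bounded.

In Section \ref{sec:forced} we show that every dilation obeys the local rules. In Section \ref{sec:main} we deduce that its inner products solve the recursion. They are measurable functions of the coins because $p\cR p=\cM$, and this is the contradiction. Section \ref{sec:pros} lists what is not covered.

\section{Preliminaries}\label{sec:pre}

Inner products are linear in the second variable.

\subsection{Dilations}

\begin{definition}\label{def:dil}
A \emph{dilation} of $P$ is a triple $(p,\cA,\alpha)$, where $\cA$ is a $C^*$-algebra, $p\in\cA$ is a projection with $p\cA p=\cM$, and $\{\alpha_t\}_{t\in\Rpt}$ is a semigroup of $*$-endomorphisms of $\cA$ with $p\alpha_t(a)p=P_t(a)$ for all $a\in\cM$.
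\end{definition}

For $z\in\alpha_s(p)\cA p$ and $z'\in\alpha_t(p)\cA p$ put $z\star z'=\alpha_s(z')z\in\alpha_{s+t}(p)\cA p$. This product is associative, and
\begin{equation}\label{eq:star}
(y\star y')^*\alpha_{s+t}(b)(z\star z')=y^*\alpha_s\big(y'^*\alpha_t(b)z'\big)z .
\end{equation}
The spaces $\alpha_t(p)\cA p$ with this product form the \emph{superproduct system} of the dilation. The idea of finding obstructions in it is due to Shalit and Skeide \cite{ShSk}.

\subsection{Coin tosses in an algebra not of type I}\label{sub:coins}

Suppose that $\cM$ is not of type I. Then it has a nonzero corner $e\cM e$ of type II$_1$ or III. In the second case $e\cM e$ has a faithful normal state whose centralizer is of type II$_1$ \cite[Theorem 11.1]{HS90}, and the centralizer is the range of a normal conditional expectation. An algebra of type II$_1$ contains the hyperfinite II$_1$ factor unitally, again with a normal expectation. So in both cases there is a normal expectation of $e\cM e$ onto a hyperfinite subfactor, which we write as
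\[
R\,\bar\otimes\,\overline{\textstyle\bigotimes}_{n\ge0}M_2(\C),\qquad R \text{ a II$_1$ factor}.
\]
Let $x_n$ be the matrix $\operatorname{diag}(1,-1)$ in the $n$th copy of $M_2(\C)$, and put
\[
A_n=W^*(x_r:r\ge n),\qquad B_n=R\,\bar\otimes\,M_2(\C)^{\otimes n}\,\bar\otimes\,A_n .
\]
Then $A:=A_0$ is $L^\infty(\{\pm1\}^{\mathbb N})$ for the fair coin measure, with coordinates $x_n$. The algebras $B_n$ increase, and the centre of $B_n$ is $A_n$. Compressing by $e$ and applying the expectation above, followed by the trace preserving one, gives normal maps $E_n:\cM\to B_n$. We put $E_\infty=\mathrm{id}$. Then $E_nE_m=E_{\min(n,m)}$, and
\begin{equation}\label{eq:centre}
\text{if $b\in e\cM e$ commutes with $B_n$, then } E_0(b)=\dots=E_n(b)\in A_n .
\end{equation}

\subsection{Fock spaces over staircases}

Let $\cK^1$ and $\cK^2$ be Hilbert spaces. Each will be an orthogonal sum of countably many subspaces, called \emph{species}, and each species will have a \emph{level} $n\in\mathbb N$. To a segment of length $s$ in the coordinate direction $\nu\in\{1,2\}$ we attach the time ordered Fock space
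\[
\C\oplus\bigoplus_{r\ge1}L^2\big(\{0<\sigma_1<\dots<\sigma_r<s\};(\cK^\nu)^{\otimes r}\big).
\]
A \emph{staircase} $\lambda$ is a path made of finitely many segments going right or up. We write $\cF_\lambda$ for the tensor product of their Fock spaces, so that $\cF_{\lambda\lambda'}=\cF_\lambda\otimes\cF_{\lambda'}$. Let $\Pi_n$ be the projection onto the configurations whose lowest level is $n$, and $\Pi_\infty$ the projection onto the vacuum.

A particle of $\cK^1$ sits on a horizontal segment. We call it \emph{vertical} and picture it moving up. A particle of $\cK^2$ is \emph{horizontal} and moves left.

\section{A recursion with no measurable solution}\label{sec:rec}

\subsection{The gate}

Let $\ve_0,\dots,\ve_k$ be the standard basis of $\C^{k+1}$, and let $D(\gamma)=\operatorname{diag}(\gamma,1,\dots,1)$. The next lemma rests on the logarithmic growth of the triangular truncation of the Hilbert matrix \cite{KP70}.

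\begin{lemma}\label{lem:gate}
For every $\eta>0$ there are integers $k,m$, unitaries $U_1,\dots,U_k$ on $\C^{k+1}$ and $\delta\in(0,1)$ with the following property. Let $V_0,\dots,V_k$ be isometries of $\C^{k+1}$ into a Hilbert space such that
\begin{equation}\label{eq:chain}
V_l^*V_{l-1}=U_lD(\gamma_l),\qquad l=1,\dots,k,
\end{equation}
for some numbers $\gamma_l$, and put $\beta=\prod_{j=1}^k\langle V_k\ve_j,V_0\ve_j\rangle^m$. Then:
\begin{enumerate}
\item[(a)] $|\beta|\ge1-\eta$.
\item[(b)] If $|\gamma_l+1|\le\delta$ for all $l$, then $|\beta+1|\le\eta$.
\item[(c)] If $|\zeta|=1$, $\re\zeta\ge0$ and $|\gamma_l-\zeta|\le\delta$ for all $l$, then $|\beta-1|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=\sum_{r=1}^{k-1}(1/r-1/k)$, which tends to infinity with $k$. Let $C$ be the $k\times k$ matrix with zero diagonal and $C_{ll'}=(-1)^{l'-l}/(l'-l)$. It is real and antisymmetric, and $\|C\|\le\pi$ by Hilbert's inequality. Hence
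\[
G=\frac{\pi}{k\Lambda}(\pi I+iC)\quad\text{satisfies}\quad 0\le G\le\frac{2\pi^2}{k\Lambda}.
\]
Let $G$ act on the span of $\ve_1,\dots,\ve_k$, and let $F$ be the projection onto this span. Put
\[
g_l=G^{1/2}\ve_l,\qquad U_l=\exp\big(m^{-1/2}(\ve_0g_l^*-g_l\ve_0^*)\big).
\]
The constants in the $O$-terms below depend only on $k$. Write $\Gamma=V_k^*V_0$.

By \eqref{eq:chain}, $V_l^*V_{l-1}$ is isometric on the range of $F$, so $V_{l-1}F=V_lU_lF$. Summing over $l$ gives
\[
(V_0-V_k)F=m^{-1/2}\,YG^{1/2}+O(m^{-1}),\qquad\text{where } Y\ve_l=V_l\ve_0 .
\]
The Hilbert--Schmidt norm of $Y$ is $\sqrt k$. Therefore
\[
1-|\beta|\le m\sum_{j=1}^k(1-\re\Gamma_{jj})=\frac m2\|(V_0-V_k)F\|_2^2\le\frac{\pi^2}{\Lambda}+O(m^{-1/2}).
\]

For $|\zeta|=1$ let $T=U_kD(\zeta)\cdots U_1D(\zeta)$. Expanding to second order in $m^{-1/2}$ we find, for $j\geq1$,
\[
T_{jj}=1-\frac1m\Big(\frac12\sum_l|\langle g_l,\ve_j\rangle|^2+\sum_{l<l'}\zeta^{l'-l}\langle g_l,\ve_j\rangle\langle\ve_j,g_{l'}\rangle\Big)+O(m^{-3/2}).
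\]
So $\prod_{j\geq1}T_{jj}^m\to e^{-h(\zeta)}$ as $m\to\infty$, uniformly in $\zeta$, where
\[
h(\zeta)=\frac12\operatorname{tr}G+\sum_{l<l'}\zeta^{l'-l}G_{ll'}
=\frac{\pi^2}{2\Lambda}+\frac{i\pi}{\Lambda}\sum_{r=1}^{k-1}\Big(\frac1r-\frac1k\Big)(-\zeta)^r .
\]
We have $h(-1)=i\pi+\pi^2/(2\Lambda)$. If $\re\zeta\ge0$, summation by parts bounds the last sum by $2/|1+\zeta|\le\sqrt2$, so $|h(\zeta)|\le10/\Lambda$.

Finally, if $|\gamma_l-\zeta|\le\delta$, then \eqref{eq:chain} gives
\[
\|V_{l-1}-V_lU_lD(\zeta)\|^2=2-2\re(\bar\zeta\gamma_l)\le2\delta .
\]
If this holds for all $l$, then $\|\Gamma-T\|\le k\sqrt{2\delta}$, and $|\beta-\prod_{j\geq1}T_{jj}^m|\le mk^2\sqrt{2\delta}$. Now choose $k$ large, then $m$ large, and then $\delta$ small.
\end{proof}

We call such a $\beta$ an \emph{output} of the gate for the \emph{inputs} $\gamma_1,\dots,\gamma_k$.

\subsection{The recursion}\label{sub:rec}

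Put $\eta_0=1/2$. Given $\eta_n$, let the $n$th gate $(k_n,m_n,U_{n,l},\delta_n)$ be supplied by Lemma \ref{lem:gate} for $\eta=\eta_n$, and put $\eta_{n+1}=\delta_n/2$. These data are fixed from now on.

\begin{proposition}\label{prop:rec}
There is no sequence of functions $\beta_n\in A_n$ such that, for every $n$ and almost every $x$, the number $\beta_n(x)$ is an output of the $n$th gate for inputs that all lie within $\delta_n/2$ of $x_n\beta_{n+1}(x)$.
\end{proposition}

\begin{proof}
Suppose there is. Let $\Omega_n$ be the set on which $\beta_n$ lies within $\eta_n$ of a sign $s_n\in\{\pm1\}$. By (b) and (c) of Lemma \ref{lem:gate}, $\Omega_{n+1}\subseteq\Omega_n$ up to a null set, and $s_n=x_ns_{n+1}$ on $\Omega_{n+1}$.

By (a), $\beta_{n+1}$ is always within $\delta_n/2$ of the unit circle. So (c) shows that $\Omega_n$ also contains the set where $\re(x_n\beta_{n+1})\ge0$. Since $\beta_{n+1}$ is independent of $x_n$, this set covers at least half of the complement of $\Omega_{n+1}$. Hence
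\[
\mathbb P(\Omega_n^c)\le\tfrac12\,\mathbb P(\Omega_{n+1}^c)\quad\text{for all } n,
\]
and every $\Omega_n$ has full measure.

It follows that $s_0=x_0\cdots x_ns_{n+1}$ for every $n$, with $s_{n+1}\in A_{n+1}$. So $s_0$ is odd in each coordinate, and is orthogonal to every function of finitely many coordinates. This is impossible, because $|s_0|=1$.
\end{proof}

The last paragraph is the classical fact that the discrete Tsirelson equation $s_n=x_ns_{n+1}$ has no strong solution; see \cite{YY15}. The purpose of the gate is to exclude the averaged solution $s_n=0$.

\section{Construction of the semigroups}\label{sec:con}

\subsection{The circuits}\label{sub:circ}

Put $c_n=k_{n+1}m_{n+1}$, $q_n=4c_n$ and $N_n=k_nq_n$. We drop the index $n$ from $k,c,q,U_l$ when it is fixed.

The \emph{circuit of level $n$} is a grid of $N_n$ vertical and $N_n$ horizontal lines. Its \emph{edges} are the pieces into which the lines cut one another, including the outer half-edges. At a vertex, the lower and right edges are the \emph{inputs}, and the upper and left edges are the \emph{outputs}.

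\paragraph{Blocks.} Count vertical lines from the right and horizontal lines from the bottom. For $l=1,\dots,k$, \emph{block} $l$ is the $q\times q$ subgrid formed by the vertical lines $(l-1)q+1,\dots,lq$ and the horizontal lines $(l-1)(q-1)+1,\dots,l(q-1)+1$. An edge joining two vertices of one block is \emph{inner}. The \emph{register edges} $\mathsf r_0,\dots,\mathsf r_k$ are defined as follows: $\mathsf r_{l-1}$ is the right input of the lower right vertex of block $l$, and $\mathsf r_l$ is the left output of its upper left vertex. Thus $\mathsf r_0$ and $\mathsf r_k$ are outer half-edges.

\paragraph{Slots.} The $c$ consecutive $4\times4$ subgrids along the diagonal of a block, from lower left to upper right, are its \emph{slots}. Give each slot an \emph{index} $j\in\{1,\dots,k_{n+1}\}$, using each index $m_{n+1}$ times in each block. In a slot, call the lines $v_1,\dots,v_4$ from the right and $h_1,\dots,h_4$ from the bottom. The \emph{centre} of the slot is the cell bounded by $v_2,v_3,h_2,h_3$. The two outputs of $(v_1,h_1)$ and the two inputs of $(v_4,h_4)$ are the \emph{carriers}. Their other endpoints
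\[
(v_2,h_1),\quad(v_1,h_2),\quad(v_3,h_4),\quad(v_4,h_3)
\]
are the \emph{burst vertices}. The line that a carrier meets at its burst vertex is its \emph{trigger}. So the triggers are $v_2,h_2,v_3,h_3$, respectively.

\paragraph{Positions.} Define $d_0=1$ and $N_{n+1}d_{n+1}=d_n/2$. Draw the circuit in the square $S_n=[0,N_nd_n]^2$, with its lines at the \emph{nominal} coordinates $(r-\frac12)d_n$. The \emph{window} of a line is the interval of radius $d_n/4$ about its nominal coordinate, and the remaining intervals are \emph{gaps}. In the centre of each slot, the product of the two gaps is a translate of $S_{n+1}$. We draw the circuit of level $n+1$ in it and call it the \emph{child} of the slot.

Put $\rho_n=d_{n+1}/16$, and choose $0<\theta_n\le\rho_n$ with
\begin{equation}\label{eq:theta}
2c_n\sqrt{2\theta_n/\rho_{n+1}}\le\delta_n/2 .
\end{equation}
Let $\phi_n\in L^2(\mathbb R^{N_n})$ be the normalized indicator of the set of positions whose deviations $u_r$ from the nominal coordinates satisfy $|u_1|\le\rho_n$ and $|u_r-u_1|\le\theta_n$. Two facts about it will be used.
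\begin{itemize}
\item All deviations are at most $d_{n+1}/8$. So the lines of a child stay in their windows even when $\phi_{n+1}$ is translated by a deviation of level $n$.
\item Translating all coordinates by $u$ changes $\phi_n$ by at most $\sqrt{|u|/\rho_n}$ in norm.
\end{itemize}

\paragraph{Species.} Every edge of the circuit of level $n$ is a species of level $n$, in $\cK^1$ if it is vertical and in $\cK^2$ if it is horizontal. All children in all slots use the same species of level $n+1$. Write $N=N_{n+1}$. The space of an edge is
\begin{itemize}
\item $L^2(\Rp^N)\oplus\operatorname{span}\{\ve_1,\dots,\ve_k\}$ for a carrier,
\item $\C^{k+1}$ for the other inner edges and for the register edges,
\item $\C$ for all remaining edges.
\end{itemize}
For a carrier, a point $y\in\Rp^N$ encodes $N$ lines parallel to the trigger, on the side of the centre, at distances $y_r+\dots+y_N$ from it. In the space of a carrier, $\ve_0$ will denote the function $\phi_{n+1}$, placed on the child and written in these coordinates relative to the nominal position of the trigger. For each carrier we also add species $\mathsf c_1,\dots,\mathsf c_N$ of level $n$, parallel to it, with spaces $L^2(\Rp^r)$, $r=1,\dots,N$. They describe a carrier that has only part of its load.

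\paragraph{Branches.} For $b\in\{0,\dots,k\}$, \emph{branch} $b$ of block $l$ labels the edges at the vertices of the block by unit vectors. The inner edges and $\mathsf r_{l-1}$ get $\ve_b$. The edge $\mathsf r_l$ gets $U_l\ve_b$ if $b\neq0$, and $x_nU_l\ve_0$ if $b=0$. All other edges get $1$. In branch $0$ we also label the outer half-edges of the child in each slot of index $j$: its two outer register edges get $\ve_j$, and the others get $1$.

The factor $x_n$ is the only coefficient that is not a scalar. In the formulas below it always accompanies a particle of level $n$, so it multiplies an element of some $B_m$ with $m\le n$. It is central there, and it passes through every $E_m$. We therefore treat it as a real scalar with square $1$.

\subsection{The gadgets}\label{sub:gad}

A \emph{gadget} is a finite set of \emph{faces}, together with numbers $\mu^1_i,\mu^2_i\in[0,1]$ for each face and \emph{walls} $\xi^\nu_{ij}\in\cK^\nu$ leading from face $i$ to face $j$. Numbers and walls that are not mentioned are zero. We use the following countable family.

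\paragraph{Free gadgets.} There are two faces and one wall. We take one such gadget for each vector in a countable total subset of each edge species.

\paragraph{Collision gadgets.} The \emph{collision} $\xi\otimes\chi\to\chi'\otimes\xi'$ has four faces and the walls
\[
\xi^1_{\SW,\SE}=\xi,\quad \xi^2_{\SE,\NE}=\chi,\quad \xi^2_{\SW,\NW}=\chi',\quad \xi^1_{\NW,\NE}=\xi' .
\]
We take the following collisions.
\begin{itemize}
\item For each vertex outside the blocks, the collision from its inputs to its outputs, all labelled $1$.
\item For each vertex of a block and each branch $b$, the collision from its labelled inputs to its labelled outputs. We omit the burst vertices in branch $0$.
\item For each outer half-edge of a child, its crossing with the side of the centre that it points to. Here both particles keep their species and their labels of branch $0$.
\end{itemize}

\paragraph{Burst gadgets.} Consider a burst vertex $(v_2,h_1)$ in branch $0$. Let $\xi$ and $\xi'$ be the labels of the trigger below and above the vertex, and let $f_0$ be the label of the left output. Let $\upsilon_1,\dots,\upsilon_N$ be the labels of the lower half-edges of the child, from left to right. For rational $\mu_1,\dots,\mu_N\in(0,1]$ put
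\[
f_r=\exp(-\mu_1y_1-\dots-\mu_ry_r)\in\mathsf c_r\qquad(1\le r\le N),
\]
and let $f$ be the function $f_N$ regarded as a vector of the carrier. The gadget has faces $\SW,\SE,\NE,0,1,\dots,N$ and walls
\[
\xi^1_{\SW,\SE}=\xi,\quad\xi^2_{\SE,\NE}=f,\quad\xi^2_{\SW,r}=f_r\ \ (0\le r\le N),\quad\xi^1_{r-1,r}=\upsilon_r,\quad\xi^1_{N,\NE}=\xi' .
\]
Its numbers are $\mu^1_r=\mu_r$ for $1\le r\le N$. It describes a carrier that passes its trigger and then emits the vertical particles of the child.

The other three burst vertices are the images of this one under rotation by $\pi$ and reflection in the diagonal. Their gadgets are obtained accordingly, with their own labels, by reversing all walls or exchanging the two directions, or both. Thus $(v_1,h_2)$ emits the right half-edges of the child, while $(v_3,h_4)$ and $(v_4,h_3)$ absorb its upper and left half-edges.

\medskip
In every gadget the walls form an acyclic graph. After multiplying each $\xi^\nu_{ij}$ by $\omega_j/\omega_i$, for suitable positive numbers $\omega_i$, we may assume that $\sum\|\xi^\nu_{ij}\|^2\le1$ in each gadget. This multiplies each of the identities below by a nonzero constant, and we suppress it.

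\subsection{The generators}

For each gadget $g$ choose matrix units $e_{ij}\in R$ indexed by its faces. Choose them so that the projections $1_g=\sum_ie_{ii}$ are mutually orthogonal, their sum is not $e$, and the trace of each $e_{ii}$ is the reciprocal of an integer. Put $e_\dagger=1_\cM-\sum_g1_g$. For $\nu=1,2$ define
\[
\kappa_\nu=\sum_i(1+\mu^\nu_i)e_{ii},\qquad T_{\nu,n}=\sum e_{ji}\otimes\xi^\nu_{ij},
\]
the second sum being over all walls of direction $\nu$ and level $n$. Put
\[
L_\nu(a)=\sum_nT_{\nu,n}^*\big(E_n(a)\otimes1\big)T_{\nu,n}-\kappa_\nu a-a\kappa_\nu,\qquad a\in\cM .
\]
The operator $\sum_nT_{\nu,n}^*T_{\nu,n}$ is block diagonal over the gadgets, and is at most $1-e_\dagger$. So $L_\nu$ is a bounded normal map of the usual Lindblad form \cite{CE79}, with $L_\nu(1)\le0$. It generates a semigroup of normal completely positive contractions.

\begin{lemma}\label{lem:comm}
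$L_1L_2=L_2L_1$.
\end{lemma}

\begin{proof}
For faces $i,j$ of one gadget put
\[
\zeta^{12}_{ij}=\sum_h\xi^1_{ih}\otimes\xi^2_{hj},\qquad\zeta^{21}_{ij}=\sum_h\xi^2_{ih}\otimes\xi^1_{hj}.
\]
The matrix units lie in $B_0$, so they pass through all the $E_n$. Hence $L_1L_2(a)-L_2L_1(a)$ is a sum, over two pairs of faces $(i,j)$ and $(i',j')$, of terms $e_{ij}E_n(a)e_{j'i'}$ with coefficients
\begin{equation}\label{eq:comm}
\langle\zeta^{12}_{ij},\zeta^{12}_{i'j'}\rangle-\langle\zeta^{21}_{ij},\zeta^{21}_{i'j'}\rangle+\Delta^1\langle\xi^2_{ij},\xi^2_{i'j'}\rangle-\Delta^2\langle\xi^1_{ij},\xi^1_{i'j'}\rangle .
\end{equation}
Here $\Delta^\nu=\mu^\nu_j-\mu^\nu_i+\mu^\nu_{j'}-\mu^\nu_{i'}$, and for each inner product $n$ is the lowest level occurring in it.

The last two terms vanish for walls of edge species, since $\mu^1$ does not change across such a wall $\xi^2$, nor $\mu^2$ across such a wall $\xi^1$. So only these pairs contribute: $(\SW,\NE)$ in a collision or burst gadget, and $(\SW,r)$ with $r\ge1$ in a burst gadget, together with their mirror images. The two species in a tensor $\zeta$ determine the vertex or crossing from which it comes, and the number $r$. Different branches at one vertex are orthogonal on both sides, because every vertex of a block has an inner or register edge among its inputs and among its outputs. Thus all terms of \eqref{eq:comm} vanish except in the following three cases, in each of which $n$ is the same for all terms.

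If both pairs are $(\SW,\NE)$ in the same collision gadget, then \eqref{eq:comm} is $1-1$. In the other two cases they are corresponding pairs in two gadgets of the same burst vertex, with parameters $\mu$ and $\mu'$. Reversing the walls or exchanging the directions only changes the sign of \eqref{eq:comm}, so we may assume that the vertex is $(v_2,h_1)$. For $(\SW,\NE)$ we get $\langle f,f'\rangle-\langle f_N,f_N'\rangle=0$. For $(\SW,r)$ we get
\[
-\langle f_{r-1},f'_{r-1}\rangle+(\mu_r+\mu_r')\langle f_r,f_r'\rangle=0 .
\]
\end{proof}

Put $Q_t=\exp(t_1L_1+t_2L_2)$, and let $\varphi$ be a normal state supported under $e_\dagger$. Since $e_\dagger L_\nu(a)e_\dagger=0$, we have $\varphi\circ Q_t=\varphi$. It follows that
\begin{equation}\label{eq:P}
P_t(a)=Q_t(a)+\varphi(a)\big(1-Q_t(1)\big),\qquad t\in\Rpt,
\end{equation}
is a CP$_0$-semigroup. Its two generators, $a\mapsto L_\nu(a)-\varphi(a)L_\nu(1)$, are bounded.

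\section{The rules that every dilation obeys}\label{sec:forced}

From now on $(p,\cA,\alpha)$ is a dilation of the semigroup \eqref{eq:P}.

\subsection{Fock vectors in the dilation}

Let $i,j$ be faces of a gadget and $\lambda$ a segment of length $s$ in direction $\nu$. Let $\Xi^{ij}_\lambda\in\cF_\lambda$ be the vector whose $r$-particle component is
\[
\sum_{i=i_0,i_1,\dots,i_r=j}\exp\Big(-\sum_{h=0}^r\mu^\nu_{i_h}(\sigma_{h+1}-\sigma_h)\Big)\,\xi^\nu_{i_0i_1}\otimes\dots\otimes\xi^\nu_{i_{r-1}i_r},
\]
where $\sigma_0=0$ and $\sigma_{r+1}=s$. The formula
\begin{equation}\label{eq:Xi}
\Xi^{ij}_{\lambda\lambda'}=\sum_h\Xi^{ih}_\lambda\otimes\Xi^{hj}_{\lambda'}
\end{equation}
holds when a segment is subdivided, and it defines $\Xi^{ij}_\lambda$ for all staircases.

\begin{proposition}\label{prop:Z}
For each staircase $\lambda$, with displacement $t$, there is a linear isometry $Z_\lambda:\cF_\lambda\to\alpha_t(e)\cA e$ such that $Z_{\lambda\lambda'}(\xi\otimes\xi')=Z_\lambda(\xi)\star Z_{\lambda'}(\xi')$ and
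\begin{equation}\label{eq:Z}
Z_\lambda(\xi)^*\alpha_t(b)Z_\lambda(\xi')=\sum_{n\le\infty}\langle\xi,\Pi_n\xi'\rangle E_n(b),\qquad b\in e\cM e .
\end{equation}
For any two faces $i,j$ of a gadget, $Z_\lambda(\Xi^{ij}_\lambda)$ depends on $\lambda$ only through $t$.
\end{proposition}

\begin{proof}
For each gadget $g$ choose finitely many partial isometries $w_{i,r}\in R$ with $w_{i,r}w_{j,r'}^*=\delta_{rr'}e_{ij}$ and $\sum_rw_{i,r}^*w_{i,r}=e$. Put
\[
z^{ij}_t=\exp(t_1+t_2)\sum_r\alpha_t(w_{j,r}^*)\,w_{i,r}.
\]
We claim that
\begin{equation}\label{eq:zsemi}
\sum_hz_s^{ih}\star z_t^{hj}=z^{ij}_{s+t}.
\end{equation}
Up to the scalar factor, the left side is $\sum_r\alpha_{s+t}(w_{j,r}^*)\alpha_s(1_g)w_{i,r}$. The element $P_t(e_{jj})=Q_t(e_{jj})$ is supported under $1_g$, so $\alpha_t(w_{j,r}^*)(p-1_g)=0$. We may therefore replace $1_g$ by $p$. Since $P_s$ is unital, $\alpha_s(p)w_{i,r}=w_{i,r}$, and \eqref{eq:zsemi} follows.

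Now let $\lambda$ be a segment of length $s$. Expanding $Q_t$ in the number of jumps (the Dyson series) gives
\[
e_{ii}Q_t(a)e_{i'i'}=\exp(-2s)\sum_{j,j'}\sum_{n\le\infty}\langle\Xi^{ij}_\lambda,\Pi_n\Xi^{i'j'}_\lambda\rangle\,e_{ij}E_n(a)e_{j'i'} .
\]
Take $a=w_{j,r}bw_{j',r'}^*$. Then $\varphi(a)=0$, so $P_t(a)=Q_t(a)$. Summing over $r$ and $r'$ gives
\[
(z_t^{ij})^*\alpha_t(b)z_t^{i'j'}=\sum_{n\le\infty}\langle\Xi_\lambda^{ij},\Pi_n\Xi_\lambda^{i'j'}\rangle E_n(b).
\]

Define $Z_\lambda$ on tensor products of vectors $\Xi$, over any subdivision of $\lambda$ into segments, as the $\star$-product of the corresponding elements $z$. A factor $x_n$ is treated as a scalar acting on the right. By \eqref{eq:Xi} and \eqref{eq:zsemi}, this definition is compatible with refining the subdivision. On a common subdivision, \eqref{eq:Z} follows from the last display by \eqref{eq:star} and $E_nE_m=E_{\min(n,m)}$. Taking $b=e$ shows that $Z_\lambda$ is well defined and isometric on the linear span.

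This span is dense. Indeed, the vacuum of a segment is among the vectors $\Xi$. So is the one-particle vector with constant wave function and internal vector $\xi$, for $\xi$ in a total subset of each species. For edge species this comes from the free gadgets. For $\mathsf c_r$ it comes from the burst gadgets, because the functions $f_r$ are total in $L^2(\Rp^r)$, by analyticity of the Laplace transform. Products of such vectors are total in $\cF_\lambda$. Finally, $Z_\lambda(\Xi^{ij}_\lambda)=z^{ij}_t$ by \eqref{eq:zsemi}.
\end{proof}

Suppose that all particles in $\xi$ have level at least $n$. Expanding the square of the difference by \eqref{eq:Z} shows that
\begin{equation}\label{eq:central}
\alpha_t(b)Z_\lambda(\xi)=Z_\lambda(\xi)b,\qquad b\in B_n .
\end{equation}
Let $z$ and $z'$ be vectors in the ranges of $Z_\lambda$ and $Z_{\lambda'}$, where $\lambda$ and $\lambda'$ have the same displacement. Then $z^*z'\in e\cA e=e\cM e$. This is where we use that $\cM$ is the whole corner of $\cA$. By \eqref{eq:central} and \eqref{eq:centre},
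\[
\langle z,z'\rangle_A:=E_0(z^*z')
\]
is a positive semidefinite form with values in $A$. If all particles in $z$ and $z'$ have level at least $n$, then
\begin{equation}\label{eq:tail}
\langle z,z'\rangle_A=E_m(z^*z')\in A_n\qquad\text{for all } m\le n .
\end{equation}

\subsection{The local rules}

The \emph{lower path} of a rectangle is its bottom side followed by its right side. The \emph{upper path} is its left side followed by its top side. We say that a vector on the lower path \emph{goes to} a vector on the upper path if the two have the same image under $Z$.

\begin{proposition}\label{prop:rules}
The following rules hold in every rectangle $J=[0,s]\times[0,t]$.
\begin{enumerate}
\item[(F)] Any state of vertical particles of edge species, with no horizontal particles, goes to the same state on the top side. The same holds with the directions exchanged.
\item[(C)] Let $\xi\otimes\chi\to\chi'\otimes\xi'$ be one of our collisions. The state with $\xi$ at abscissa $\sigma$ and $\chi$ at ordinate $\tau$, with any wave function $\psi(\sigma,\tau)$, goes to the state with $\chi'$ and $\xi'$ and the same wave function.
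\item[(B)] At a burst vertex $(v_2,h_1)$, let $\psi\in L^2(J\times\Rp^N)$ vanish unless $y_1+\dots+y_N<\sigma$. Consider the state with the trigger $\xi$ at $\sigma$ and the carrier at $\tau$ with content $y$, with wave function $\psi(\sigma,\tau,y)$. It goes to the state with $f_0$ at $\tau$, $\xi'$ at $\sigma$, and $\upsilon_r$ at $\sigma-y_r-\dots-y_N$, with the same wave function. The mirror images of this rule hold at the other burst vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Z}, $\Xi^{ij}$ on the lower path goes to $\Xi^{ij}$ on the upper path. The free gadgets give (F) for the vacuum and for one particle with constant wave function. Cutting $J$ into thin strips and taking limits gives (F) in general.

A collision gadget with $(i,j)=(\SW,\NE)$ gives (C) for constant $\psi$. Applying this in a subrectangle, and (F) around it, gives (C) for indicators of subrectangles, which are total.

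For (B), we first extend the rule to all $\psi\in L^2(J\times\Rp^N)$. Given $(\sigma,\tau,y)$, suppose that exactly $r\geq1$ of the points $\sigma-y_{r'}-\dots-y_N$ are negative. Then the output consists of $\upsilon_{r+1},\dots,\upsilon_N,\xi'$ at the positions given in (B), and of a particle $\mathsf c_r$ at $\tau$ with content $(y_1,\dots,y_{r-1},y_r-\sigma')$. Here $\sigma'=\sigma-y_{r+1}-\dots-y_N$ is the position of the leftmost vertical particle. This change of variables has Jacobian $1$. So both the input and the output are isometric linear functions of $\psi$.

For $\psi=\exp(-\sum\mu_ry_r)$ these two vectors are exactly $\Xi^{\SW,\NE}$ of the burst gadget, on the lower and on the upper path. So the extended rule holds for this $\psi$. Apply it in $[0,\sigma_1]\times[\tau_0,\tau_1]$ and use (F) in the rest of $J$. Since this subrectangle touches the left side of $J$, no particle $\mathsf c_r$ has to be moved. We obtain the rule for
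\[
\psi=1_{[0,\sigma_1]}(\sigma)\,1_{[\tau_0,\tau_1]}(\tau)\exp\Big(-\sum\mu_ry_r\Big),
\]
and these functions are total. The same argument applies to the mirror images.
\end{proof}

By linearity and continuity, a rule may be applied to one part of a longer staircase, even if that part is entangled with the rest. We refer to this as pushing the staircase across the rectangle.

\section{Nonexistence of a dilation}\label{sec:main}

\begin{theorem}\label{thm:main}
The norm continuous CP$_0$-semigroup \eqref{eq:P} has no dilation in the sense of Definition \ref{def:dil}. In particular, it has no E$_0$-dilation.
\end{theorem}

\begin{proof}
Suppose that it has one. We construct a solution of the recursion in four steps.

\medskip
{\bf Step 1: The chain of isometries.}
Fix $n$. The windows and gaps cut $S_n$ into rectangles. For $l=0,\dots,k$, let $\lambda_l$ be the staircase that runs along the bottom of $S_n$, goes straight up through the edge $\mathsf r_l$, and continues along the top. Take $\lambda_0$ and $\lambda_k$ to be the lower and upper paths of $S_n$. The staircase $\lambda_l$ crosses each line once, and all the edges it crosses, except $\mathsf r_l$, have space $\C$.

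For $\xi\in\C^{k+1}$, put one particle on each of these edges, with vector $\xi$ on $\mathsf r_l$ and $1$ elsewhere. Give the positions of the vertical particles the wave function $\phi_n$, and likewise those of the horizontal particles. Let $V_l\xi$ be the image of this state under $Z_{\lambda_l}$. Then $\langle V_l\xi,V_l\xi'\rangle_A=\langle\xi,\xi'\rangle$. Put
\[
\Gamma_{n,j}=\langle V_k\ve_j,V_0\ve_j\rangle_A,\qquad\beta_n=\prod_{j=1}^{k_n}\Gamma_{n,j}^{m_n}.
\]
By \eqref{eq:tail}, $\beta_n\in A_n$.

Let $b\ne0$. Push $\lambda_{l-1}$ to $\lambda_l$ one rectangle at a time, using (F) and the collisions of branch $b$ and of the vertices outside the blocks. This gives
\[
V_{l-1}\ve_b=V_lU_l\ve_b .
\]
Define $\gamma_l=\langle V_lU_l\ve_0,V_{l-1}\ve_0\rangle_A$. For almost every $x$, the Gram matrix of the finitely many vectors $V_l\ve_b$ is positive at $x$. It therefore defines isometries of $\C^{k+1}$ into a Hilbert space, and by the last display they satisfy \eqref{eq:chain} with the numbers $\gamma_l(x)$. So $\beta_n(x)$ is an output of the $n$th gate for these inputs. By Proposition \ref{prop:rec}, it remains to prove that
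\begin{equation}\label{eq:goal}
\|\gamma_l-x_n\beta_{n+1}\|\le\delta_n/2 .
\end{equation}

\medskip
{\bf Step 2: Pushing branch $0$ up to the children.}
Choose a staircase $\lambda^-$ between $\lambda_{l-1}$ and $\lambda_l$, along sides of our rectangles, that runs through each slot of block $l$ from its lower left to its upper right corner and follows the lower path of each child. Let $\lambda^+$ be the same staircase, except that it follows the upper path of each child.

Merge the rectangle of each burst vertex with the adjacent rectangle in which the lines of the child meet the line of the carrier. Starting from the state that defines $V_{l-1}\ve_0$, push $\lambda_{l-1}$ to $\lambda^-$. Treat the rectangles outside the slots first. Inside each slot, treat the rows below the window of $h_2$, and then proceed by columns. Rule (B) applies in the merged rectangles. Rules (F) and (C) apply everywhere else, including where the particles of a child cross the sides of the centre, since these particles stay in disjoint windows. We obtain
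\[
V_{l-1}\ve_0=Z_{\lambda^-}(\Psi^-).
\]
In $\Psi^-$ the particles of level $n$ have the wave function $\phi_n\otimes\phi_n$ and the labels of branch $0$. Given their positions, the child in a slot of index $j$ is in the state that defines $V_0\ve_j$ at level $n+1$, translated by the deviations of the triggers $v_2$ and $h_2$.

In the same way, pushing $\lambda_l$ back to $\lambda^+$ gives
\[
(V_lU_l\ve_0)\,x_n=Z_{\lambda^+}(\Psi^+).
\]
In $\Psi^+$ the particles of level $n$ are as in $\Psi^-$. Each child is in the state that defines $V_{k_{n+1}}\ve_j$, translated by the deviations of $v_3$ and $h_3$.

Let $\widetilde\Psi^+$ be obtained from $\Psi^+$ by using the deviations of $v_2$ and $h_2$ instead. This changes $2c_n$ translations by at most $2\theta_n$ each. By \eqref{eq:theta}, $\|\Psi^+-\widetilde\Psi^+\|\le\delta_n/2$. So \eqref{eq:goal} will follow once we show that
\begin{equation}\label{eq:goal2}
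\big\langle Z_{\lambda^+}(\widetilde\Psi^+),Z_{\lambda^-}(\Psi^-)\big\rangle_A=\beta_{n+1}.
\end{equation}

\medskip
{\bf Step 3: One child.}
Let $z_j^-(u)$ and $z_j^+(u)$ be the images under $Z$ of the two states of a child of index $j$, both translated by the same admissible deviation $u\in\mathbb R^2$. Fix a square that contains the supports of the untranslated wave functions and that stays inside $S_{n+1}$ under all these translations. By (F),
\[
z_j^\pm(u)=o\star y_j^\pm\star o',
\]
where $y_j^\pm$ are vectors on the two paths of that square which do not depend on $u$, and $o,o'$ are vacuum vectors. By \eqref{eq:Z}, a vacuum vector satisfies $o^*\alpha_t(b)o=b$. Hence $z_j^+(u)^*z_j^-(u)$ does not depend on $u$. By \eqref{eq:tail},
\begin{equation}\label{eq:one}
E_n\big(z_j^+(u)^*z_j^-(u)\big)=\Gamma_{n+1,j}.
\end{equation}

\medskip
{\bf Step 4: All the children.}
Outside the children, $\lambda^-$ and $\lambda^+$ consist of the same $c+1$ stretches. Each stretch contains particles of level $n$ and no others. Consider two vectors of the form
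\[
z^\pm=Z(\omega_0^\pm)\star z^\pm_{j_1}(u_1^\pm)\star Z(\omega_1^\pm)\star\dots\star z^\pm_{j_c}(u_c^\pm)\star Z(\omega_c^\pm),
\]
where the $\omega_r^\pm$ are states of these particles. Compute $(z^+)^*z^-$ by \eqref{eq:star}, starting from the last factor. By \eqref{eq:Z}, the stretch before a child applies $E_n$ to the element coming from that child. The result lies in $A$, so by \eqref{eq:central} it passes through all earlier factors. Thus
\[
(z^+)^*z^-=\langle\omega^+,\omega^-\rangle\prod_{r=1}^cE_n\big(z_{j_r}^+(u_r^+)^*z^-_{j_r}(u_r^-)\big),\qquad\omega^\pm=\bigotimes_r\omega_r^\pm .
\]
By linearity and continuity, the same formula holds when $\omega^\pm$ are not simple tensors.

Translation is continuous in $L^2$. So $\Psi^-$ and $\widetilde\Psi^+$ are norm limits of states in which the deviations of the triggers are replaced by the same step functions of the positions of level $n$. Each such state is a finite sum of terms of the above form. The states $\omega$ in different terms are mutually orthogonal, and their squared norms add up to $1$. The cross terms therefore vanish, and by \eqref{eq:one} the inner product is
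\[
\prod_{r=1}^c\Gamma_{n+1,j_r}=\beta_{n+1},
\]
since every index occurs $m_{n+1}$ times. This proves \eqref{eq:goal2}, and the functions $\beta_n$ contradict Proposition \ref{prop:rec}.
\end{proof}

Together with Subsection \ref{sub:coins}, this proves the theorem stated in the introduction. A CP$_0$-semigroup over $\Rpt$ whose GNS subproduct system embeds into a product system has a dilation \cite{ShSk}. So we also obtain the following.

\begin{corollary}
On every factor of type II or III there is a norm continuous CP$_0$-semigroup over $\Rpt$ whose GNS subproduct system does not embed into any product system, although its restriction to each lattice $\epsilon\mathbb N^2$ has a dilation.
\end{corollary}

\section{Prospects for further results}\label{sec:pros}

The construction uses the hyperfinite subfactor in an essential way. The coins must be visible to the particles of one level, while the particles of the next level must be unable to read the first of them. Our argument therefore says nothing about algebras of type I. The commutative case, that of two commuting Markov semigroups on a measure space, seems to need a different method.

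The semigroups \eqref{eq:P} lose mass to the corner $e_\dagger$. We have not decided whether a counterexample with bounded generators can preserve a trace.

Finally, the circuits shrink in both directions at once. So the construction does not apply to the mixed case $\mathbb N\times\Rp$, which was also raised in \cite{Sha08}.

\begin{thebibliography}{99}

\bibitem{Arv03} W. Arveson, \emph{Noncommutative Dynamics and E-Semigroups}, Springer, 2003.

\bibitem{Bhat96} B. V. R. Bhat, \emph{An index theory for quantum dynamical semigroups}, Trans. Amer. Math. Soc. 348 (1996), 561--583.

\bibitem{Bhat98} B. V. R. Bhat, \emph{A generalized intertwining lifting theorem}, in: Operator Algebras and Their Applications II, Fields Inst. Commun. 20, Amer. Math. Soc., 1998, 1--10.

\bibitem{BS00} B. V. R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000), 519--575.

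\bibitem{CE79} E. Christensen and D. E. Evans, \emph{Cohomology of operator algebras and quantum dynamical semigroups}, J. London Math. Soc. (2) 20 (1979), 358--368.

\bibitem{HS90} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. 83 (1990), 180--262.

\bibitem{KP70} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. 34 (1970), 43--68.

\bibitem{MS02} P. S. Muhly and B. Solel, \emph{Quantum Markov processes (correspondences and dilations)}, Internat. J. Math. 13 (2002), 863--906.

\bibitem{Sha08} O. M. Shalit, \emph{E$_0$-dilation of strongly commuting CP$_0$-semigroups}, J. Funct. Anal. 255 (2008), 46--89; arXiv:0707.1760.

\bibitem{Sha10} O. M. Shalit, \emph{Product systems, subproduct systems and dilation theory of completely positive semigroups}, PhD thesis, Technion, 2009; arXiv:1002.4920.

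\bibitem{Sha11} O. M. Shalit, \emph{E-dilation of strongly commuting CP-semigroups (the nonunital case)}, Houston J. Math. 37 (2011), 203--232.

\bibitem{ShSk11} O. M. Shalit and M. Skeide, \emph{Three commuting, unital, completely positive maps that have no minimal dilation}, Integral Equations Operator Theory 71 (2011), 55--63.

\bibitem{ShSk} O. M. Shalit and M. Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, Dissertationes Math. 585 (2023); arXiv:2003.05166.

\bibitem{ShSo09} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. 14 (2009), 801--868.

\bibitem{Slo74} M. S{\l}oci\'nski, \emph{Unitary dilation of two-parameter semi-groups of contractions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 22 (1974), 1011--1014.

\bibitem{Sol06} B. Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. 235 (2006), 593--618.

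\bibitem{YY15} K. Yano and M. Yor, \emph{Around Tsirelson's equation, or: The evolution process may not explain everything}, Probab. Surv. 12 (2015), 1--12.

\end{thebibliography}

\end{document}
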